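# Reachability in symmetric counter machines is ExpSpace-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** A counter machine is symmetric if its update transitions are closed under all permutations of the counters; its zero-tests are unrestricted. Jaros, Kamiński, Kądziołka and Lasota proved that reachability is decidable for such machines with two counters, and conjectured the same for any number of counters. We determine the complexity of the general problem: it is ExpSpace-complete. The lower bound holds even for explicitly listed transitions with entries in $\{-2,\dots,2\}$. Zero-tests thus provably increase the complexity of the symmetric model, which is PSpace-complete without them. We also show that full symmetry is necessary: reachability is undecidable for machines invariant under any proper subgroup of the symmetric group.

## 1 Introduction

A counter machine (CM) is a finite automaton equipped with counters that hold natural numbers and can be updated and tested for zero. Two counters suffice to make reachability undecidable [12]. Decidability is usually recovered by limiting the zero-tests. This paper concerns a restriction on the updates.

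**Symmetric counter machines.** An update adds an integer vector to the $d$ counters. For a group $G\le S_d$, a *$G$-CM* is a nondeterministic machine whose update transitions are closed under permuting the coordinates by elements of $G$. It is *symmetric* if $G=S_d$.

The model was introduced by Jaros, Kamiński, Kądziołka and Lasota [3]. They proved that reachability is decidable, in elementary time, for symmetric 2-CMs, and undecidable for the cyclic groups of degree $d\ge3$. They conjectured decidability for symmetric machines with any number of counters.

**Contribution.** We prove the conjecture with matching complexity bounds. The number of counters is part of the input.

**Theorem 1.** *Reachability in symmetric counter machines is ExpSpace-complete. More precisely:*

*(a) Instances of size $n$ with $d$ counters can be decided in space $2^{O(d\log d)}\cdot n^{O(1)}$, even if numbers are in binary and each orbit of transitions is given by one representative.*

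*(b) The problem is ExpSpace-hard, even if all transitions are listed explicitly and all entries of updates belong to $\{-2,\dots,2\}$.*

Without zero-tests the problem is in PSpace, also when $d$ is part of the input [4]. By (b) and the space hierarchy theorem, this bound fails in the presence of zero-tests. For fixed $d\ge2$ the bound in (a) is polynomial, and matches the PSpace-hardness shown in [4].

Our second result settles all the other groups.

**Theorem 2.** *For every $d$ and every $G\le S_d$, reachability in $G$-CMs is decidable if and only if $G=S_d$.*

In particular, alternating groups give undecidability, although without zero-tests they give a problem in PSpace [4].

**Open questions.** We do not know whether $2^{O(d\log d)}$ can be improved to $2^{O(d)}$. Our lower bound uses updates that change many counters at once, so the exact complexity of the fragment with single-counter updates, asked about in [3], also remains open.

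**Outline.** Section 2 fixes the model. Section 3 reduces Theorem 1(a) to three lemmas on *abstract runs*, which we then prove top-down. Section 4 turns abstract runs into runs, and Sections 5 and 6 do the converse. Section 7 proves Theorem 2, and Section 8 proves Theorem 1(b). Section 9 bounds the space needed to find an abstract run.

**Related research.** Counter machines without zero-tests are vector addition systems with states (VASS). Their reachability problem is decidable [7, 11] and Ackermann-complete [2, 8, 9], and it stays decidable with nested zero-tests [14]. Symmetric VASS are studied in [4], and their stateless version in [5].

The two-counter proof of [3] rests on the semilinearity of reachability in 2-VASS, which we do not use. We do take from [3, 4] the idea of combining a cycle with its permuted copies. The upper bound also uses several classical ideas:

- treating pumpable counters as infinite [6];
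- lifting an integer run by a forward and a backward pump [4, 7, 11];
- a hierarchy of thresholds, as in Rackoff's argument [13];
- hill-cutting for one-counter systems [15].

The lower bound follows the recursive squaring scheme of Lipton [10], and uses weak multiplication verified by one final check, as in lower bounds for VASS (see, e.g., [1]). Our difficulty is opposite to Lipton's: zero-tests are available, but an update cannot be directed to a chosen counter. Theorem 2 extends the use of an auxiliary counter to exclude unwanted permutations in [3].

## 2 Symmetric counter machines

A *$d$-CM* $\mathcal M=(Q,T)$ has finitely many states and transitions. A transition is $(q,\mathbf{update}(w),q')$ with $w\in\mathbb Z^d$, or $(q,\textbf{zero-test}(i),q')$ with $i\in[d]=\{1,\dots,d\}$. A *configuration* is a pair $q(v)$ with $q\in Q$ and $v\in\mathbb N^d$. An update leads from $q(v)$ to $q'(v+w)$ if $v+w\ge0$. A zero-test leads from $q(v)$ to $q'(v)$ if $v[i]=0$.

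A *run* is a sequence of such steps. The *reachability problem* asks whether $s\to^*t$, that is, whether there is a run from a given source $s$ to a given target $t$.

The machine is a *$G$-CM* if $(q,\mathbf{update}(w),q')\in T$ implies $(q,\mathbf{update}(\theta(w)),q')\in T$ for all $\theta\in G$, where $\theta$ permutes coordinates. Outside Sections 7 and 8 we fix a symmetric $\mathcal M$, together with $s$ and $t$. Its *reverse* $\mathcal M^{\rm rev}$ is obtained by reversing all transitions and negating all updates.

**Notation.** We write $e_i$ for a unit vector, $\mathbf 1_L$ for the indicator vector of $L\subseteq[d]$, $\Sigma v$ for the sum of the entries of $v$, and $\|v\|$ for the maximum norm. Distances refer to this norm. Vector notation applied to a configuration, as in $c+u$ or $c[i]$, refers to its counters. A *path* is a sequence of transitions with matching states, and its *effect* is the sum of its updates.

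Let $N\ge1$ bound the norms of the updates. Let $D$ be the product of the distinct positive numbers of the form $w[i]-w[j]$, where $w$ is an update. Then $\log D$ is polynomial in the input size $n$.

**Relaxed runs.** An *$L$-configuration* may have negative values on the counters in $L$. An *$L$-run* is defined like a run, but it passes through $L$-configurations and never zero-tests a counter of $L$. An *$L$-cycle at $c$* is an $L$-run from $c$ to $c+u$, where $u$ is supported in $L$.

An $L$-run can be translated by any vector supported in $L$. It becomes a run when translated by $k\mathbf 1_L$ for large $k$. By symmetry, each of its updates may be replaced by its image under a permutation of $L$, without affecting the other counters.

For $H\subsetneq[d]$, the *projection* $\mathcal M_H$ is the symmetric machine obtained by deleting the counters of $H$ and the transitions that zero-test them. Runs of $\mathcal M_H$ lift to $H$-runs of $\mathcal M$.

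The *rotation* of a path over a nonempty set $L$ is the concatenation of its images under $\theta^0,\dots,\theta^{|L|-1}$, where $\theta$ is a cyclic permutation of $L$ acting on the updates. If the effect of an $L$-cycle has sum $\sigma$, its rotation over $L$ has effect $\sigma\mathbf 1_L$.

**Lemma 3.** *Suppose that an $L$-cycle at $c$ has an effect of sum $\sigma$ and contains an update that is not constant on $L$. Let $z\in D\mathbb Z^d$ be supported in $L$, with $\Sigma z=0$. Then for every sufficiently large $r$ there is an $L$-cycle at $c$ with effect $z+r\sigma\mathbf 1_L$.*

*Proof.* Let $i\ne j$ belong to $L$. Permute the cycle so that its non-constant update $w$ has $\delta=w[i]-w[j]>0$. Take the rotation over $L$, and exchange $i$ and $j$ in one occurrence of $w$. The effect is $\sigma\mathbf 1_L+\delta(e_j-e_i)$. Since $\delta$ divides $D$, a concatenation of such cycles has effect $z+r\sigma\mathbf 1_L$ for some $r$. Appending unmodified rotations increases $r$. ∎

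## 3 Outline of the upper bound

We replace runs by abstract runs in which some counters are *marked*. Intuitively, marked counters can be made as large as we like. They may go negative, and only their sum and their residues modulo $D$ matter. Counters become marked, and later unmarked, at configurations called pumps.

**Constants.** Let $C_0=100\,d\,|Q|\,N D\,(1+\|s\|+\|t\|)$, and for $0\le k<d$ put
$$X_k=C_k^{3d},\qquad A_{k+1}=X_k^{31},\qquad B_{k+1}=X_k^{32},\qquad C_{k+1}=X_k^{33}.$$
Let $Z=2C_d$. A run is *small* if its counter values are at most $Z$.

**Definition 4.** Consider a projection of $\mathcal M$ or of $\mathcal M^{\rm rev}$, a configuration $c$ of it, and a nonempty set $J$ of its counters.

A *$J$-loop at $c$* is a small run from $c$ to $c+u$, with $u$ supported in $J$, such that
$$c[i]\ge dV+D\qquad\text{for all }i\in J. \tag{1}$$
Here the *radius* $V$ is the greatest distance from $c$ along the run. In particular, the run does not zero-test $J$.

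The pair $(c,J)$ is a *hub* if there is a $J$-loop at $c$ with $u\ne0$ and $\Sigma u=0$. It is a *pump* if one of the following holds.

- **(P1)** There is a $J$-loop at $c$ with $\Sigma u>0$.
- **(P2)** There are hubs $(c,J)=(c_0,J_0),\dots,(c_r,J_r)=(c+u,J)$, where $u\in D\mathbb Z^J$ and $\Sigma u>0$. Moreover, for each $j\in[r]$ there are a counter $i_j\in J_{j-1}\cap J_j$ and a small run from $c_{j-1}$ to $c_j$ that does not zero-test $i_j$.

At a hub, value can be moved between the counters of $J$. In (P2) this allows a surplus to be passed from counter to counter, out of the way of zero-tests.

For $H\subsetneq L$, an $H$-configuration of $\mathcal M$ is an *$(H,L)$-pump of $\mathcal M$* if its projection, paired with $L\setminus H$, is a pump of $\mathcal M_H$. The same definition applies to $\mathcal M^{\rm rev}$.

An $L$-configuration $c$ is *$L$-mixing* if some $L$-cycle at $c$ contains an update that is not constant on $L$, and keeps the counters outside $L$ at most $Z$. This property does not depend on the values in $L$, and it is the same for $\mathcal M$ and $\mathcal M^{\rm rev}$. A nonzero vector of sum zero is not constant. Hence if the projection of $c$, paired with $L\setminus H$, is a hub, then $c$ is $L$-mixing.

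Finally, write $c\sim_Lc'$ if $c'=c+z$ for some $z\in D\mathbb Z^d$ supported in $L$ with $\Sigma z=0$.

**Definition 5.** An *abstract run* is a sequence of pairs $(c,L)$ leading from $(s,\emptyset)$ to $(t,\emptyset)$. In each pair, $c$ is an $L$-configuration whose values outside $L$ are at most $Z$. Consecutive pairs are related by one of four moves:

- a *step* from $(c,L)$ to $(c',L)$, where $c\to c'$ is a step of an $L$-run;
- a *jump* from $(c,L)$ to $(c',L)$, where $c\sim_Lc'$;
- an *opening* from $(c,H)$ to $(c,L)$, where $c$ is an $(H,L)$-pump of $\mathcal M$;
- a *closing* from $(c,L)$ to $(c,H)$, where $c$ is an $(H,L)$-pump of $\mathcal M^{\rm rev}$.

Openings and closings are called *events*. An event is *mixing* if $c$ is $L$-mixing. We require:

**(†)** If an opening and a closing are consecutive events, in this order, then at least one of them is mixing.

Condition (†) is needed because counters that only rise and fall in parallel keep their differences, whereas a jump may change them.

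Theorem 1(a) is the conjunction of the following three lemmas.

**Lemma 6 (Soundness).** *If there is an abstract run, then $s\to^*t$.*

**Lemma 7 (Completeness).** *If $s\to^*t$, then there is an abstract run.*

**Lemma 8.** *The existence of an abstract run is decidable in space $2^{O(d\log d)}\cdot n^{O(1)}$.*

## 4 Soundness: Proof of Lemma 6

Call an $L$-configuration $c$ *$L$-reachable*, with *period* $p>0$, if $s\to^*c+k\mathbf 1_L$ for all positive multiples $k$ of $p$. It suffices to check this for sufficiently large multiples, since $p$ can then be enlarged. For $L=\emptyset$ this is ordinary reachability.

The main tool is that a mixing pump converts a surplus on $H$ into a surplus on $L$.

**Lemma 9 (Lifting).** *Let $c$ be an $L$-mixing $(H,L)$-pump. Write $k\Rightarrow\ell$ if $c+k\mathbf 1_H\to^*c+\ell\mathbf 1_L$. For every $p>0$ there is $p'>0$ such that:*

*(a) for every sufficiently large multiple $\ell$ of $p'$, some positive multiple $k$ of $p$ satisfies $k\Rightarrow\ell$;*

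*(b) for every sufficiently large multiple $k$ of $p'$, some positive multiple $\ell$ of $p$ satisfies $k\Rightarrow\ell$.*

*Proof of Lemma 6.* We show that every pair $(c,L)$ of an abstract run satisfies the following invariant.

> Some member of the $\sim_L$-class of $c$ is $L$-reachable. All members are, unless the most recent event is a non-mixing opening.

The invariant holds at $(s,\emptyset)$, and at $(t,\emptyset)$ it gives the lemma. A jump does not change the class. A step translates the class onto the next one and preserves $L$-reachability.

Before treating events, observe that if $c$ is $L$-mixing and one member $c'$ of its class is $L$-reachable, then so is every member $c''$. This follows from Lemma 3, with $z=c''-c'$ and with $r$ a multiple of the period of $c'$.

*Mixing opening.* Some $c'\sim_Hc$ is $H$-reachable. It is also an $L$-mixing $(H,L)$-pump, so it is $L$-reachable by Lemma 9(a). By the observation, so is the whole $\sim_L$-class.

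*Mixing closing.* By the observation, every $c'\sim_Hc$ is $L$-reachable. Lemma 9(b), applied to $\mathcal M^{\rm rev}$, shows that $c'$ is $H$-reachable.

In a non-mixing event the pump satisfies (P1), and all updates of its lifted loop are constant on $L$. The lifted loop therefore has effect $a\mathbf 1_L$ with $a>0$, and it does not zero-test $L$. For $c'\sim_Hc$ and a large multiple $k$ of $aD|L|$, put
$$h=k|H|/|L|,\qquad c_k=c'+k\mathbf 1_H-h\mathbf 1_L .$$
Then $c_k\sim_Lc$, and $a$ divides $h$.

*Non-mixing opening.* Choose an $H$-reachable $c'$, and fix a large $k$ as above that is also a multiple of its period. Iterating the loop from $c'+k\mathbf 1_H$ reaches $c_k+\ell\mathbf 1_L$ for all multiples $\ell\ge h$ of $a$. Thus $c_k$ is $L$-reachable.

*Non-mixing closing.* Let $c'\sim_Hc$ be arbitrary. By (†) and the invariant, every $c_k$ is $L$-reachable. So for each large multiple $k$ of $aD|L|$, some $c'+k\mathbf 1_H+ja\mathbf 1_L$ with $j\ge0$ is reachable. The loop belongs to $\mathcal M^{\rm rev}$, and executing its reverse $j$ times leads to $c'+k\mathbf 1_H$. Thus $c'$ is $H$-reachable. ∎

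It remains to prove Lemma 9. Put $J=L\setminus H$ and $\langle x,y\rangle=c+x\mathbf 1_J+y\mathbf 1_H$. We first raise $J$, controlling the effect on $H$ only modulo a given number.

**Claim 10.** *For every $P>0$ there is a positive multiple $a$ of $P$ with the following property. For every positive multiple $x$ of $a$, there is an $H$-run from $c$ to $\langle x,h\rangle$ for some $h\in P\mathbb Z$.*

*Proof.* We first work in $\mathcal M_H$, and write $c$ for its projection. For some $a_0>0$ and every $m\ge1$, we construct a run from $c$ to $c+ma_0\mathbf 1_J$. It will be a concatenation of paths from a fixed finite list. The number of occurrences of each path will be an integer combination of $m$ and $\binom{m|J|}2$.

In case (P1), let $a_0=\Sigma u$. The rotation of the loop over $J$ has effect $a_0\mathbf 1_J$, and is executable by (1). We repeat it $m$ times.

For case (P2), consider any hub $(c',J')$, with a loop of radius $V$, and distinct $i,j\in J'$. The rotation of a permuted copy of the loop has effect zero and moves each counter by at most $dV$. Modify one update as in Lemma 3, and repeat the result $D/\delta$ times. This gives a *transfer path* with effect $D(e_j-e_i)$. It is executable from every configuration that differs from $c'$ only on $J'$ and has all values on $J'$ at least $dV+D$.

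Let $a_0=\Sigma u$, which is a multiple of $D$, and let $x\in D\mathbb N$. Starting from $c+xe_{i_1}$, follow the runs in (P2). At each intermediate hub $c_j$, move the surplus $x$ from $i_j$ to $i_{j+1}$ by $x/D$ transfers, if these counters differ. At the last hub, move it back to $i_1$. We arrive at $c+u+xe_{i_1}$.

Next, a fixed sequence of transfers replaces $u$ by $a_0e_{i_1}$, changing each counter monotonically. Between transfers, each counter is at least the smaller of its values in $c$ and $c+u$. The transfers are therefore executable if we build them from whichever of the loops at these two hubs has smaller radius. Hence
$$c+xe_{i_1}\ \to^*\ c+(x+a_0)e_{i_1}.$$
Do this for $x=0,a_0,\dots,(m|J|-1)a_0$, and then spread the surplus evenly over $J$ by transfers. The numbers of occurrences have the required form.

Now let $P'=P\max(1,|H|)$, and let $m$ be a multiple of $2P'$. Every path in the list then occurs a multiple of $P'$ times. Fix a lift of each path to $\mathcal M$. If $H\ne\emptyset$, apply successive powers of a cyclic permutation of $H$ to its successive occurrences. The total effect on $H$ becomes constant and divisible by $P$. So $a=2P'a_0$ works. ∎

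*Proof of Lemma 9.* If $H=\emptyset$, Claim 10 with $P=p$ gives the result. Assume $H\ne\emptyset$.

There is an $L$-cycle $\gamma$ at $c$ that contains an update non-constant on $L$, and whose effect has sum $\sigma_J\ge0$ on $J$. In case (P2), lift the loop of the first hub. In case (P1), follow a cycle witnessing that $c$ is $L$-mixing by enough copies of the lifted loop.

Let $\sigma_H$ be the sum of the effect of $\gamma$ on $H$, and let $\sigma=\sigma_J+\sigma_H$. In the coordinates $\langle x,y\rangle$, we have $L$-cycles with effects
$$f=(\sigma,\sigma),\qquad f^\pm=r(\sigma,\sigma)\pm D(|H|,-|J|),\qquad g=(\alpha,\beta)=(|H|\sigma_J,\,|J|\sigma_H).$$
The first is the rotation of $\gamma$ over $L$. The next two come from Lemma 3, for a fixed $r$. The last is obtained by rotating $\gamma$ over $J$ and then over $H$. Note that $f^\pm$ changes $x-y$ by $\pm D|L|$. Fix $K$ such that all four cycles are executable from $\langle x,y\rangle$ whenever $x,y\ge K$.

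By Claim 10, for every $P$ there are arbitrarily large $x\in P\mathbb Z$, each with some $h\in P\mathbb Z$, such that
$$\langle0,k\rangle\to^*\langle x,k+h\rangle\qquad\text{for all sufficiently large }k. \tag{2}$$

**Case 1: $\sigma>0$.** Take $P=\sigma D|L|$, and fix $x\ge K$ in (2). For large $k\in P\mathbb Z$, the two coordinates are equalised by a number of copies of $f^+$ or $f^-$ that is divisible by $\sigma$. Their common value is then divisible by $\sigma$. These copies are executable after any sufficiently large number of copies of $f$. Hence $k\Rightarrow\ell$ for all large $k\in P\mathbb Z$ and all $\ell\in P\mathbb Z$ that are large relative to $k$. Take $p'=pP$.

**Case 2: $\sigma<0$.** Here $\beta<0\le\alpha$. Take $P=|\sigma|(\alpha-\beta)$. Given $\ell\ge K$ in $P\mathbb Z$, choose $x\ge\ell$ in (2). For large $k\in P\mathbb Z$, apply $(k+h-x)/(\alpha-\beta)$ copies of $g$. They lead to $\langle x',x'\rangle$, where $x'\ge\ell$ is divisible by $\sigma$. Copies of $f$ then lead to $\langle\ell,\ell\rangle$. Hence $k\Rightarrow\ell$ for all $\ell\ge K$ in $P\mathbb Z$ and all $k\in P\mathbb Z$ that are large relative to $\ell$. Take $p'=pP$.

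**Case 3: $\sigma=0$.** Take $p'=P=pD|H||L|$, and fix $x\ge K$ in (2). For large $k\in D|L|\mathbb Z$, copies of $f^+$ equalise the coordinates while keeping both at least $K$. So $k\Rightarrow\ell$, where
$$\ell|L|=x|J|+(k+h)|H|.$$
If $k$ is a large multiple of $P$, then $\ell$ is a positive multiple of $p$. If $\ell$ is a large multiple of $P$, then the solution $k$ is a large multiple of $pD|L|$. ∎

## 5 Completeness: Proof of Lemma 7

We mark the largest counters along a shortest run. Each rank $i$ in the sorted order has three thresholds $A_i<B_i<C_i$. An opening will be found while the counter of that rank climbs from $B_i$ to $C_i$, and a closing while it falls from $B_i$ to $A_i$.

**Levels and types.** For $v\in\mathbb N^m$ with $m\le d$, let $v_{(1)}\le\dots\le v_{(m)}$ be its sorted entries. A step changes each of them by at most $N$. A *level* $k\in\{0,\dots,m\}$ is *valid* for $v$ if
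$$v_{(i)}\le C_k\quad\text{for }i\le k,\qquad\qquad v_{(i)}\ge A_i\quad\text{for }i>k.$$
Its *marked set* consists of the $m-k$ counters exceeding $C_k$. We have $A_{k+1}>C_k+N$. So along an infix on which one level stays valid, the marked set is constant and is not zero-tested.

The *type* of a configuration with a valid level consists of its state, its marked set, the unmarked values, and the marked values modulo $D$. For $k<m$, the number of types of level at most $k$ is at most
$$|Q|(C_k+1+D)^d\le X_k. \tag{3}$$

Consider a run with a valid level assigned to each position. A *ladder* of level $k<m$ is a sequence of $X_k^3$ positions, in increasing order, such that:

- they all have level $k$ and the same type;
- their counter sums strictly increase, by at most $X_k^5$ in total;
- the infix between the first and the last has diameter at most $X_k^{14}$.

**Lemma 11 (Finding pumps).** *Consider a run of a projection of $\mathcal M$ or $\mathcal M^{\rm rev}$ with $m\ge1$ counters, all of whose values are at most $C_m$. Suppose that each position is assigned a valid level smaller than $m$, and that the counter sum increases along the run by at least $X_{m-1}^{16}$. Then at some position the configuration and the marked set form a pump, and this position is a hub or the last position of a ladder.*

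The proof is in Section 6. Now fix a shortest run $\rho$ from $s$ to $t$. A *marking* of an interval of its positions follows $\rho$ through the interval while maintaining a valid level. The level may change at a position, possibly several times, but each change must be an event for the corresponding marked sets.

Consider an event at position $\tau$ whose larger set $L$ has level $k$. *Rungs* for an opening are $X_k^3$ positions of $\rho$, the last of which is $\tau$, such that:

- their configurations differ only by multiples of $\mathbf 1_L$;
- each counter of $L$ strictly increases from rung to rung, by at most $X_k^5$ in total;
- all counters of $L$ exceed $X_k^5$ from the first rung to the last.

Rungs for a closing are defined in the same way with time reversed, so $\tau$ is the earliest of them. A marking is *good* if each of its non-mixing events has rungs.

Let $\kappa_m(v)$ be the largest $i\le m$ with $v_{(i)}<B_i$, or $0$ if there is none. This level is valid whenever $v_{(i)}\ge A_i$ for all $i>m$.

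**Claim 12.** *Let $0\le m\le d$, and let $I$ be an interval of $\rho$ on which $v_{(i)}\ge A_i$ for all $i>m$. Then $I$ has a good marking that starts at level $\kappa_m$ and uses only levels at most $m$.*

*Proof.* We use induction on $m$. For $m=0$, keep level $0$. For $m>0$, we alternate between two kinds of phases:

- a *low phase* starts at level $m$, with $v_{(m)}<B_m$;
- a *high phase* starts at level $\kappa_{m-1}$, with $v_{(m)}\ge B_m$.

One of these describes the start of $I$. Let $\tau_0$ be the first position of the current phase.

*Low phase.* If $v_{(m)}\le C_m$ until the end of $I$, keep level $m$. Otherwise, let $\tau_2+1$ be the first later position with $v_{(m)}>C_m$. Let $[\tau_1,\tau_2]$ be the longest interval ending at $\tau_2$ on which $v_{(m)}\ge B_m$. Then $\tau_1>\tau_0$.

Level $m$ is valid on $[\tau_0,\tau_2]$, with a constant marked set $H$. Along $[\tau_1,\tau_2]$, the sum of the other counters increases by at least
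$$C_m-N-d(B_m+N)\ge X_{m-1}^{16}.$$
Apply Lemma 11 to the projection of this infix to $\mathcal M_H$, assigning level $\kappa_{m-1}$ to each position. It yields a position $\tau$. Keep level $m$ until $\tau$, open to level $\kappa_{m-1}$ there, and start a high phase.

*High phase.* Let $[\tau_0,\tau_2]$ be the longest subinterval of $I$ starting at $\tau_0$ on which $v_{(m)}\ge A_m$. Mark it by the induction hypothesis. If it reaches the end of $I$, we are done. Otherwise, let $[\tau_1,\tau_2]$ be the longest interval ending at $\tau_2$ on which $v_{(m)}<B_m$. Again $\tau_1>\tau_0$.

Level $m$ is valid on $[\tau_1,\tau_2]$, with a constant marked set $H$. The sum of the other counters decreases there by at least
$$B_m-N-d(A_m+N)\ge X_{m-1}^{16}.$$
Apply Lemma 11 to the reversed projection of this infix, assigning to each position its last level in the marking just constructed. It yields a position $\tau$. Discard the marking after $\tau$, close to level $m$ at $\tau$, and start a low phase.

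Each phase starts later than the preceding one, so the construction terminates.

It remains to provide rungs for the new events. Consider a non-mixing one, with larger set $L$ of level $k$. Its position $\tau$ is not a hub, so Lemma 11 supplies a ladder. The infix of $\rho$ between any two positions of the ladder is an $L$-cycle, with values at most $C_m$ outside $L$. It can be translated to the configuration at $\tau$. As the event is not mixing, all its updates are constant on $L$. Along the ladder, the counters of $L$ are at least $A_{k+1}-X_k^{14}>X_k^5$. Thus the positions of the ladder are rungs. ∎

*Proof of Lemma 7.* Apply Claim 12 to all of $\rho$, with $m=d$. At $s$ and $t$ the only valid level is $d$, so the marking leads from $(s,\emptyset)$ to $(t,\emptyset)$. Its unmarked values are at most $C_d$. We only have to check (†).

Suppose that a non-mixing opening and a non-mixing closing are consecutive events. They have the same larger set $L$, of some level $k$. Put $X=X_k$, and fix a counter in $L$. Let $x_1<\dots<x_{X^3}$ be its values at the rungs of the opening, and $y_1>\dots>y_{X^3}$ its values at the rungs of the closing.

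The $X^6$ sums $x_i+y_j$ take at most $2X^5+1$ values, so two of them coincide. Hence there are $i<i'$ and $j<j'$ with
$$x_{i'}-x_i=y_j-y_{j'}=\Delta,\qquad 0<\Delta\le X^5.$$
Delete the two corresponding infixes of $\rho$, whose effects are $\Delta\mathbf 1_L$ and $-\Delta\mathbf 1_L$. The part between them is lowered by $\Delta\mathbf 1_L$. In that part the counters of $L$ exceeded $X^5$, so they are not zero-tested and remain nonnegative. We obtain a shorter run from $s$ to $t$, a contradiction. ∎

## 6 Finding pumps: Proof of Lemma 11

Consider two positions of the same type, with level $k$ and marked set $J$. If the infix between them has diameter at most $X_k^{14}$, then it is a $J$-loop, because $A_{k+1}\ge dX_k^{14}+D$. It remains a $J$-loop when translated to start at the later position, since its values are then at most $C_m+X_k^{14}\le Z$.

Consequently, the last position of a ladder satisfies (P1). From now on, assume that there is no ladder. We show that, away from hubs, the counters can move far only if their sum decreases. Let $Y_0=C_0$ and $Y_{k+1}=X_k^{14}$, so that $Y_k\le C_k$.

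**Claim 13.** *Let $0\le k\le m$. If all interior positions of an infix have level smaller than $k$ and are not hubs, then its effect $u$ satisfies*
$$\Sigma u+\|u\|/Y_k\le Y_k. \tag{4}$$

*Proof.* An infix of at most one step satisfies (4), as $dN+1\le C_0$. This covers $k=0$. Assume the claim for some $k<m$, and put $X=X_k$ and $V=X^{13}$.

A *stride* is an infix whose positions all have level at most $k$ and are not hubs, and whose last position is the first one at distance at least $V$ from its start. Its diameter is at most $2V+N\le X^{14}$. We show that every stride strictly decreases the counter sum.

Suppose that some stride does not. Its *checkpoints* are its two ends and its positions of level $k$. By induction, (4) holds for the pieces between consecutive checkpoints. In particular, each piece increases the sum by at most $C_k\le X/3$.

**Case 1: Some checkpoint has a sum at least $X^5$ greater than an earlier checkpoint.** Starting from the earlier one, list the later checkpoints at which the sum attains a new maximum among the checkpoints seen. There are at least $3X^4$ of them. The first $X^4$ are interior, so they have level $k$, and their sums span at most $X^5$. By (3), some $X^3$ of them share a type. They form a ladder, a contradiction.

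**Case 2: There are no such checkpoints.** The final sum is at least the initial one. So the sum at every checkpoint differs from the initial sum by less than $X^5$. By (4), the effect of each piece has norm at most $C_k(C_k+2X^5)\le X^6$.

The distance from the start grows to at least $X^{13}$. Therefore the interior checkpoints carry at least $X^7-1$ distinct configurations. There are at most $2X^6$ possible pairs of a type and a sum, so two distinct configurations agree in both. The infix between them is a loop with a nonzero effect of sum zero. The earlier one is thus a hub, a contradiction.

Now take an infix as in the claim for $k+1$, with at least two steps. Remove its first and last step. Cut the rest greedily into $r\ge0$ strides and a remainder whose effect has norm less than $V$. Then
$$\Sigma u\le-r+d(V+2N),\qquad \|u\|\le2V(r+1)\le Y_{k+1}(r+1).$$
Hence $\Sigma u+\|u\|/Y_{k+1}\le d(V+2N)+1\le Y_{k+1}$. ∎

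To finish the proof of the lemma, put $X=X_{m-1}$. Take a shortest infix along which the sum increases by at least $X^{16}$. By minimality, all its sums lie in an interval of length $2X^{16}$. Cut it at its hubs. By Claim 13 with $k=m$, the effect $u$ of any piece, or of any prefix of a piece, satisfies
$$\Sigma u\le X^{14},\qquad \|u\|\le X^{14}(X^{14}+2X^{16})\le3X^{30}.$$

By the first inequality, the infix contains a sequence of at least $X^2-1>X$ hubs with strictly increasing sums. By (3), two of them have the same type. They are of the form $(c,J)$ and $(c+u,J)$, in this order, with $u\in D\mathbb Z^J$ and $\Sigma u>0$.

List all hubs from the first of these to the second, and consider two consecutive ones. The largest counter at the earlier hub has value at least $A_m=X^{31}$. By the second inequality, it stays above $C_{m-1}$ until the later hub. So it is marked at both hubs and is not zero-tested between them. Therefore the hub $(c,J)$ satisfies (P2). ∎

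## 7 Undecidability for proper subgroups

We start with two gadgets, also used in Section 8. All their updates are included together with all their permutations, so the gadgets are available for every group. Similar updates appear in [3, 4].

**Exact tests.** To test that counter $i$ equals a constant $a>0$, execute
$$\mathbf{update}(-a,1,\dots,1);\quad\textbf{zero-test}(i);\quad\mathbf{update}(a,-1,\dots,-1).$$
The zero-test succeeds exactly when counter $i$ held $a$ and received the entry $-a$. Being zero, it must then receive the entry $a$. All counters are thereby restored.

**Exact assignments.** To change counter $i$ from a constant $a$ to a constant $b\ne a$, test that it equals $a$, execute $\mathbf{update}(b-a,0,\dots,0)$, and test that it equals $b$. A successful execution changes no other counter.

*Proof of Theorem 2.* For $G=S_d$, use Theorem 1(a). Otherwise $G$ omits a transposition, since transpositions generate $S_d$. After renaming the counters, $(1\,2)\notin G$.

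We simulate an arbitrary 2-CM with updates in $\{-1,0,1\}^2$; reachability for these machines is undecidable [12]. Counters $1$ and $2$ hold the simulated values, and the other counters are zero between simulated steps. Zero-tests are copied unchanged.

An update $(w_1,w_2)$ is replaced by the $G$-orbit of $(w_1,w_2,3,4,\dots,d)$. This is followed, for each $i\ge3$, by an exact assignment changing counter $i$ from $i$ to $0$. The assignments succeed exactly when the chosen permutation fixes $3,\dots,d$. The identity is the only such element of $G$, so the simulation is faithful. ∎

## 8 ExpSpace-hardness: Proof of Theorem 1(b)

**Programs.** We use an intermediate language. Each variable is either inactive, or active and holding a natural number. The instructions are:

- $\mathsf{on}(x)$, which activates an inactive variable $x$ with value $0$;
- $\mathsf{off}(x)$, which deactivates an active variable $x$, provided its value is $0$;
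- $\mathsf{inc}_m$ and $\mathsf{dec}_m$, for $0\le m\le4$, which nondeterministically *skip* $m$ distinct active variables and add $1$, respectively $-1$, to all other active variables.

An execution blocks if a value would become negative. A program is a finite family of procedures, given by nondeterministic flowcharts, which may call each other without recursion. We write $P^r$ for $r$ repetitions of $P$, and $P^*$ for any number of repetitions. To *reverse* a procedure, reverse its flowchart, exchange $\mathsf{on}$ with $\mathsf{off}$ and $\mathsf{inc}_m$ with $\mathsf{dec}_m$, and reverse the procedures it calls.

**Lemma 14.** *Whether a program has a complete execution that starts and ends with all variables inactive reduces in polynomial time to reachability in a symmetric CM as in Theorem 1(b).*

*Proof.* Use one counter per variable. Use a Boolean flag per variable to record whether it is active, and a flag per call site to record a pending call. A flag is a pair of counters holding $(1,0)$ or $(0,1)$. Exact tests and assignments implement $\mathsf{on}$, $\mathsf{off}$, calls and returns. We implement $\mathsf{inc}_m$ as follows.

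1. Check that every pair holds $(1,0)$ or $(0,1)$, and that the counters of inactive variables hold $0$.
2. Add $1$ to all counters, and then subtract $1$ from $m$ distinct counters in one update.
3. Check that every pair holds $(2,1)$ or $(1,2)$, and that the counters of inactive variables hold $1$. Lower all these counters by $1$, using exact assignments.

The last check succeeds exactly when all $m$ subtractions hit active variables. The reverse of this gadget implements $\mathsf{dec}_m$.

All entries of updates lie in $\{-2,\dots,2\}$. Each update is constant outside at most four coordinates, so its orbit has polynomial size. ∎

**Doubly exponential repetition.** Let $M_k=2^{2^k}$. We construct a procedure $\mathsf{Up}_k$ that adds exactly $M_k$ to every active variable. Its reverse $\mathsf{Down}_k$ then subtracts exactly $M_k$.

These procedures have private variables, which they switch on and later off. We write $P\equiv P'$ if $P$ and $P'$ have the same input–output relation whenever their private variables are initially inactive, whichever other variables are active. For fresh private variables $u,v$, define
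$$\mathsf{Rep}_k(P)=\ \mathsf{on}(u);\ \mathsf{Up}_k;\ \mathsf{on}(v);\ (\mathsf{inc}_1^3;\ \mathsf{dec}_0;\ P)^*;\ \mathsf{off}(u);\ \mathsf{Down}_k^2;\ \mathsf{off}(v);\ \mathsf{Down}_k .$$

**Lemma 15.** *If $\mathsf{Up}_k\equiv\mathsf{inc}_0^{M_k}$ and $P\equiv\mathsf{inc}_{m+2}^{\,r}$, then $\mathsf{Rep}_k(P)\equiv\mathsf{inc}_m^{\,rM_k}$.*

*Proof.* The loop is entered with $u=M_k$ and $v=0$. In a complete execution it must be left with $u=0$ and $v=2M_k$.

Suppose it is iterated $j$ times. Let $g$ be the number of increments that $u$ receives in the loop, and $g'$ the number that $v$ receives from $P$. Here we view $P$ as $\mathsf{inc}_{m+2}^{\,r}$. The final value of $u$ gives $j=M_k+g$.

An $\mathsf{inc}_1$ that skips $v$ increments $u$, so this happens at most $g$ times. The final value of $v$ therefore satisfies
$$2M_k\ \ge\ (3j-g)-j+g'\ =\ 2M_k+g+g'.$$
Thus $g=g'=0$ and $j=M_k$. Every $\mathsf{inc}_1$ skips $u$. Every $\mathsf{inc}_{m+2}$ skips both $u$ and $v$, and so acts on the originally active variables as $\mathsf{inc}_m$. The remaining instructions change these variables by $M_k+2M_k-2M_k-M_k=0$.

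Conversely, these choices realise any execution of $\mathsf{inc}_m^{\,rM_k}$, and no value becomes negative. ∎

Using two separate pairs of fresh variables at each level, put
$$\mathsf{Up}_0=\mathsf{inc}_0^2,\qquad \mathsf{Up}_{k+1}=\mathsf{Rep}_k(\mathsf{Rep}_k(\mathsf{inc}_4)).$$
By Lemma 15 and induction, $\mathsf{Up}_k\equiv\mathsf{inc}_0^{M_k}$. We also have $\mathsf{Rep}_k(\mathsf{inc}_3)\equiv\mathsf{inc}_1^{M_k}$. Together, these procedures have $O(k)$ instructions and variables.

**The source problem.** A queue automaton has transitions $(p,b,b',q)$. Such a transition changes the state from $p$ to $q$, removes the bit $b$ from the front of a queue, and appends the bit $b'$. Given such an automaton and $k$ in unary, we ask for a computation of even length from the initial to the final state that starts and ends with a queue of $2^k$ zeros.

This problem is ExpSpace-hard, by the standard simulation of a Turing machine whose tape circulates through a queue. Cells are coded by blocks whose length is an even power of two, the blank is coded by zeros, and the tape is erased after acceptance.

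**The simulation.** Let $M=M_k$ and $E=3M-1$. Between rounds, two variables $x,y$ are active. The intention is that $2x+y=E$ and that the $2^k$-bit expansion of $x$ is the queue, complemented bitwise after an odd number of rounds.

The program starts with $\mathsf{on}(y);\mathsf{Up}_k^3;\mathsf{dec}_0;\mathsf{on}(x)$, which sets $(x,y)=(0,E)$. It ends with the reverse of this code, which checks that $(x,y)=(0,E)$. A round with parameters $b,b'\in\{0,1\}$ is
$$\mathsf{on}(z);\ (\mathsf{inc}_1;\ \mathsf{inc}_2^4;\ \mathsf{dec}_0)^*;\ \mathsf{off}(x);\ \mathsf{inc}_1^{\,\alpha};\ \mathsf{dec}_0^{\,\beta},$$
where
$$\alpha=3(1-b)M+3b'+1,\qquad\beta=(2-b)M+b'.$$
The two long repetitions take a constant number of instructions and calls of the procedures above. After the round, $(y,z,x)$ take over the roles of $(x,y,z)$.

The flowchart remembers these roles, the state of the queue automaton, and the parity of the number of completed rounds. For a transition $(p,b,b',q)$, it performs a round with parameters $(b,b')$ at even parity and $(1-b,1-b')$ at odd parity. It may finish in the final state at even parity.

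Call a round *honest* if, in its loop, every $\mathsf{inc}_1$ skips $x$ and every $\mathsf{inc}_2$ skips $x$ and $y$, and every $\mathsf{inc}_1$ after the loop skips $y$.

**Claim 16.** *All rounds of a complete execution are honest.*

*Proof.* Let $\Phi$ be the value of $2x+y$ before a round. In the loop, consider $4x+2y+z$, which starts at $2\Phi$. An $\mathsf{inc}_1$ adds at least $3$ to it, an $\mathsf{inc}_2$ adds at least $1$, and $\mathsf{dec}_0$ subtracts $7$. So $2y+z\ge2\Phi$ after $\mathsf{off}(x)$.

Afterwards, each $\mathsf{inc}_1$ adds at least $1$ to $2y+z$, and each $\mathsf{dec}_0$ subtracts $3$. Since $\alpha-3\beta=-E$, the value $\Phi'$ before the next round satisfies
$$\Phi'-E\ \ge\ 2(\Phi-E),$$
with equality exactly when the round is honest. As $\Phi=E$ both initially and finally, equality holds in every round. ∎

An honest loop iteration has effect $(-1,0,4)$ on $(x,y,z)$. Hence an honest round takes $(x,y)=(a,E-2a)$ to $(a',E-2a')$, where
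$$a'=E-2a-\beta=M-1-(2a-bM+b'). \tag{5}$$
If $a\ge M$ then $a'<0$, so the round cannot be completed. Since the last value of $x$ is $0$, all values of $x$ between rounds lie in $[0,M-1]$. For $a,a'$ in this range, (5) says precisely that $b$ is the leading bit of $a$, and that $a'$ arises by removing it, appending $b'$, and complementing all bits. A complete execution therefore yields the required computation of the queue automaton.

Conversely, let $a,a'\in[0,M-1]$ satisfy (5). The honest loop can be iterated $a$ times, and the concluding decrements end at the nonnegative values $a'$ and $E-2a'$. So the honest round is executable, and each computation of the required form yields a complete execution. By Lemma 14, Theorem 1(b) follows. ∎

## 9 Complexity bound: Proof of Lemma 8

We have $\log_2 Z=1+(99d)^d\log_2 C_0$. It thus suffices to use space polynomial in $n$ and $\log Z$.

Loops, hubs, pumps and mixing are witnessed by runs whose relevant counters are at most $Z$. These runs can be guessed step by step, storing only a constant number of configurations, sets of counters and radii. If transitions are given by orbit representatives, we also guess a permutation at each step. By Savitch's theorem, all these properties are decidable within the allowed space.

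Define the *node* of a pair $(c,L)$ in an abstract run to consist of:

- the set $L$ and the state;
- the values outside $L$, and the residues modulo $D$ on $L$;
- a bit telling whether the most recent event is a non-mixing opening.

There are at most $\nu=2|Q|(Z+1+D)^d$ nodes. The node determines $\Sigma c$ modulo $D$. The node and $\Sigma c$ together determine the $\sim_L$-class of $c$. It remains to bound the sums.

A move between two pairs with nonempty marked sets remains a move when both sums are shifted by the same multiple of $D$: apply the shift to a counter marked at both ends. So any infix with nonempty marked sets can be shifted by a multiple of $D$, using jumps to connect consecutive moves.

Take an abstract run with the fewest steps, and suppose that some pair in it has sum greater than
$$R=dZ+dN+(\nu dN)^2.$$
For each integer $\ell\in[dZ+dN,R]$, consider the last earlier pair and the first later pair with sum at most $\ell$. Record their nodes and the differences between $\ell$ and their sums. These differences lie in $[0,dN)$, so two values $\ell<\ell'$ give the same record. In particular, $D$ divides $\ell'-\ell$.

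Delete the part between the two earlier pairs and the part between the two later pairs. All sums in the middle part exceed $dZ$, so its marked sets are nonempty, and we may shift it down by $\ell'-\ell$. The bit in the nodes ensures that (†) is preserved. We obtain an abstract run with fewer steps, a contradiction. The same argument excludes sums below $-R$.

A nondeterministic algorithm can therefore guess an abstract run while storing only the current node and a sum in $[-R,R]$. This takes space polynomial in $n$ and $\log Z$. Savitch's theorem completes the proof of Lemma 8, and hence of Theorem 1. ∎

## References

[1] W. Czerwiński, S. Lasota, R. Lazić, J. Leroux, F. Mazowiecki. Reachability in fixed dimension vector addition systems with states. CONCUR 2020. arXiv:2001.04327.

[2] W. Czerwiński, Ł. Orlikowski. Reachability in vector addition systems is Ackermann-complete. FOCS 2021.

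[3] K. Jaros, Ł. Kamiński, M. Kądziołka, S. Lasota. Symmetric two-counter machines. arXiv:2610.23495, 2026.

[4] Ł. Kamiński, S. Lasota. Reachability in symmetric VASS. MFCS 2025. Extended version: arXiv:2506.23578.

[5] Ł. Kamiński, S. Lasota. Reachability in 3-VAS. arXiv:2608.04786, 2026.

[6] R. M. Karp, R. E. Miller. Parallel program schemata. *J. Comput. Syst. Sci.* 3(2), 1969.

[7] S. R. Kosaraju. Decidability of reachability in vector addition systems. STOC 1982.

[8] J. Leroux. The reachability problem for Petri nets is not primitive recursive. FOCS 2021.

[9] J. Leroux, S. Schmitz. Reachability in vector addition systems is primitive-recursive in fixed dimension. LICS 2019.

[10] R. J. Lipton. The reachability problem requires exponential space. Technical report, Yale University, 1976.

[11] E. W. Mayr. An algorithm for the general Petri net reachability problem. STOC 1981.

[12] M. L. Minsky. *Computation: Finite and Infinite Machines.* Prentice-Hall, 1967.

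[13] C. Rackoff. The covering and boundedness problems for vector addition systems. *Theor. Comput. Sci.* 6, 1978.

[14] K. Reinhardt. Reachability in Petri nets with inhibitor arcs. *Electron. Notes Theor. Comput. Sci.* 223, 2008.

[15] L. G. Valiant, M. S. Paterson. Deterministic one-counter automata. *J. Comput. Syst. Sci.* 10(3), 1975.
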